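# Semilinear Invariant Synthesis for the Orbit Problem and for Flat Affine Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An invariant proves that a linear dynamical system never reaches a target. Fijalkow, Ohlmann, Ouaknine, Pouly and Worrell showed how to decide the existence of semialgebraic invariants for the Orbit Problem, and asked about *semilinear* ones. The best answer so far covers closed invariants with algebraic coefficients, a single initial point and a single target point.

We show that the existence of a semilinear invariant is decidable for every matrix and every semialgebraic target. Coefficients may be integer or algebraic, and closedness may be required or not. We then prove decidability for programs without nested loops, provided the loops are unguarded and have diagonalisable linear part. Here the preconditions, the targets and the transitions between loops may all be semialgebraic. Safety of such programs is itself undecidable.

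## 1 Introduction

Kannan and Lipton [6] gave a polynomial-time algorithm to decide whether a vector $y$ occurs among $x,Ax,A^2x,\dots$. A negative answer can be certified by an *invariant*: a set that contains $x$, is stable under $A$, and avoids $y$. Fijalkow et al. [4] showed how to decide whether a semialgebraic invariant exists. They left open the case of semilinear invariants, that is, Boolean combinations of linear inequalities with integer coefficients. They also left open the case of higher-dimensional targets. The following problem combines the two questions.

> Given an affine map $A$, a point $x$ and a semialgebraic set $T$, decide whether there is a semilinear set $I$ with $x\in I$, $AI\subseteq I$ and $I\cap T=\emptyset$.

Whether the orbit actually meets $T$ is a question that includes the Skolem and Positivity Problems.

The closest earlier work is by Fijalkow, Lefaucheux, Ohlmann, Ouaknine, Pouly and Worrell [3]. They decide the existence of a *closed* semilinear invariant with *algebraic* coefficients when $T$ is a *point*. They also prove that the existence of semilinear invariants is undecidable for a loop that chooses between two linear maps. Almagor, Chistikov, Ouaknine and Worrell [1] treat semialgebraic targets, but for semialgebraic and o-minimal invariants. Polynomial equality invariants are computable for all affine programs [5], whereas the existence of convex polyhedral invariants is undecidable for programs with guards [7, 8].

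**Main results.** Both results hold for integer and for real algebraic coefficients.

- The problem above is decidable for every affine map (Theorem 2). So is its variant for closed invariants (Corollary 17), which contains the decidability result of [3].
- The existence of a semilinear invariant is decidable for *flat* programs whose loops are *tame* (Theorem 3). Such a program is an acyclic graph with one unguarded affine loop at each location. Its initial sets, targets and edges are arbitrary semialgebraic sets and relations. Every affine map with diagonalisable linear part is tame.

Safety is undecidable in the second class: consecutive loops can generate any tuple of natural numbers, and the target can be a Diophantine equation. Flatness cannot be dropped for general affine programs, by [3]. Our results have two limitations. We do not settle non-tame loops started from a set of points, and we give no complexity bound.

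Invariants can be enumerated, so the difficulty is to certify that none exists. We show that non-existence always has a finite witness. It consists of configurations with infinitely large or infinitely small coordinates, each of which *forces* the next into any semilinear invariant. The main work is to determine this forcing relation, which we reduce to comparing flags of invariant subspaces.

Our viewpoint is borrowed from Conley's chain recurrence [2] and Selgrade's analysis of linear flows [10]. The description of orderings by sequences of vectors is classical [9]. Lemma 6 extends the observation in [3] that irrational rotations have no interesting semilinear invariants.

**Example A.** Let $A=\frac15\begin{pmatrix}4&-3\\3&4\end{pmatrix}$, $x=(1,0)$ and $T=\{u_1\ge2\}$. The orbit stays at distance at least $1$ from $T$, yet no semilinear invariant exists. Linear inequalities cannot bound a rotating variable in terms of another variable with the same growth rate.

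**Example B.** Let $A=\mathrm{diag}(4,2,2,1)$, with initial set $\{(1,s,1,2s):s>0\}$ and target $\{u_1=u_2,\ u_3=u_4\}$. The loop is safe, since $u_1u_4=2u_2u_3>0$ throughout. It has no semilinear invariant, as we check in Section 3.2. Linear inequalities see the order of the eigenvalues but not their multiplicative relations.

**Example C.** Consider $(i,u)\mapsto(i+1,u/2)$, with initial set $\{i+u\le0\}$ and target $\{i\ge0,\ u\ge2\}$. The set $\{i+u\le0\}\cup\{u<2\}$ is an invariant: the counter must wait for $u$ to decay. Such interactions are the subject of Section 3.4.

## 2 Preliminaries

Throughout, $k$ is either $\mathbb Q$ or the field $\mathbb A$ of real algebraic numbers. A set is *semilinear* if it is a Boolean combination of linear inequalities with coefficients in $k$. Affine maps and initial points have entries in $k$. Semialgebraic sets are defined by polynomials with integer coefficients.

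A *flat program* is a finite acyclic graph. Each location $\ell$ carries an affine map $A_\ell$ of $\mathbb R^d$, a semialgebraic initial set $S_\ell$ and a semialgebraic target $T_\ell$. Each edge $e$ carries a semialgebraic relation $R_e\subseteq\mathbb R^d\times\mathbb R^d$. A family $(I_\ell)$ of semilinear sets is *inductive* if
$$S_\ell\subseteq I_\ell,\qquad A_\ell I_\ell\subseteq I_\ell,\qquad R_e(I_{\ell'})\subseteq I_\ell\ \text{ for each edge } e:\ell'\to\ell .$$
It is an *invariant* if moreover $I_\ell\cap T_\ell=\emptyset$ for all $\ell$.

An affine map is *tame* if its linear part has no Jordan block of size at least $2$ for a non-zero eigenvalue that has a real power $\lambda^m$, $m\geq1$.

**Cones.** We add a coordinate $h$ and replace each set $S$ by the cone $\{(tv,t):v\in S,\ t>0\}$. Relations are treated likewise, with the same $t$ on both sides. Affine maps become linear maps that preserve $h$, and invariants are recovered by setting $h=1$. We therefore work with linear maps on a real vector space $V$ defined over $k$.

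A *form* is a linear form with coefficients in $k$. A *semilinear cone* is a Boolean combination of sets $\{f>0\}$, where $f$ is a form. These cones are closed under images and preimages of linear maps defined over $k$. A *stable cone* for $A$ is a semilinear cone $I$ with $AI\subseteq I$.

The *hull* of a set is the least subspace defined over $k$ that contains it. A form vanishes on a set exactly when it vanishes on its hull. *Invariant subspaces* are always understood to be defined over $k$.

**Sequences.** For a finite sequence $p=(p_1,\dots,p_n)$ of real vectors, put $p(\varepsilon)=\sum_i\varepsilon^ip_i$. The *sign* of $f$ on $p$ is the sign of the first non-zero value $f(p_i)$, or $0$ if there is none. We say that $p$ *lies in* a semilinear cone $I$, and write $p\in I$, if $p(\varepsilon)\in I$ for all small $\varepsilon>0$. This depends only on the signs of the forms that define $I$. Linear maps act on sequences entry by entry.

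Write $p\equiv q$ if every form has the same sign on both. Call an entry *redundant* if it lies in the hull of the earlier ones. After redundant entries are deleted, $p\equiv q$ holds if and only if the lengths agree and each $q_i$ is a positive multiple of $p_i$ modulo the hull of $p_1,\dots,p_{i-1}$. This follows by induction, since two distinct rays are strictly separated by a form.

A sequence $p$ *adheres* to a cone $S$ if, for every $\varepsilon>0$, $S$ contains a point $\sum t_ip_i$ with all $t_i>0$ and $t_{i+1}<\varepsilon t_i$. For semilinear cones, this is the same as lying in $S$. If $p$ adheres to $S$ and lies in a semilinear cone $I$, then $S\cap I\neq\emptyset$.

**Lemma 1 (Compactness).** *If every finite subfamily of a family of cones has a common point, then some sequence adheres to all its members.*

*Proof.* Extend the family to an ultrafilter on $V$. This assigns a sign to every real linear form. We construct a sequence with the same signs.

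Suppose $p_1,\dots,p_i$ have been chosen, and let $L$ be the space of real linear forms vanishing on them. If every member of $L$ has sign $0$, stop. Otherwise, each finite subset of $L$ takes its assigned signs at some point. View these points as functionals on $L$, normalise them, and take a cluster point as the finite subset grows. This gives a vector $p_{i+1}$, not annihilated by $L$, such that every $f\in L$ with $f(p_{i+1})\ne0$ has the sign of $f(p_{i+1})$.

The process stops with a linearly independent sequence. The set of points $\sum t_ip_i$ with $t_i>0$ and $t_{i+1}<\varepsilon t_i$ is defined by finitely many sign conditions that $p$ satisfies. It thus belongs to the ultrafilter, and meets every member of the family. ∎

Finally, $p$ *forces* $q$ under $A$, written $p\sqsubseteq q$, if every stable cone containing $p$ contains $q$.

## 3 Semilinear Invariants

We prove the following two theorems.

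**Theorem 2.** *Given an affine map $A$, a point $x$ and a semialgebraic target $T$, it is decidable whether there is a semilinear invariant. If there is one, it can be computed.*

**Theorem 3.** *It is decidable whether a flat program with tame loops has a semilinear invariant. If it has one, it can be computed.*

Two reductions come first. A *witness* for a flat program consists of a path $\ell_0\to\dots\to\ell_s$ and sequences $p_i,q_i$ such that:

- $p_0$ adheres to $S_{\ell_0}$, and $q_s$ adheres to $T_{\ell_s}$;
- $p_i\sqsubseteq q_i$ under $A_{\ell_i}$;
- $q_i$ and $p_{i+1}$ are the two projections of a sequence that adheres to the relation on the edge from $\ell_i$ to $\ell_{i+1}$.

**Lemma 4.** *A flat program has no invariant if and only if it has a witness.*

*Proof.* Given a witness and an inductive family, induction along the path shows that $p_i$ and $q_i$ lie in $I_{\ell_i}$. Hence $I_{\ell_s}$ meets $T_{\ell_s}$.

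Conversely, suppose there is no invariant. Call a sequence *unavoidable at $\ell$* if it lies in $I_\ell$ for every inductive family. Inductive families are closed under finite intersection, so there is a single $\ell$ at which all of them meet $T_\ell$. By Lemma 1, some sequence adhering to $T_\ell$ is unavoidable at $\ell$. It remains to show that any unavoidable sequence can be traced back by one edge, or to an initial set.

Let $q$ be unavoidable at $\ell$. Let $I$ range over inductive families, and $J$ over the cones that are stable under $A_\ell$ and do not contain $q$. The latter are closed under finite union. Consider the sets
$$S_\ell\setminus J\qquad\text{and}\qquad R_e\cap\big(I_{\ell'}\times(V\setminus J)\big)\quad(e:\ell'\to\ell).$$
If each of these could be made empty, a single pair $(I,J)$ would make them all empty. Take $I$ at the proper ancestors of $\ell$, take $J$ at $\ell$, and take $V$ elsewhere. This is an inductive family that misses $q$, a contradiction.

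So one of the displayed sets is non-empty for all $I$ and $J$, and Lemma 1 applies. In the first case we obtain $p\sqsubseteq q$ adhering to $S_\ell$. In the second we obtain a sequence adhering to $R_e$, whose first projection is unavoidable at $\ell'$ and whose second projection forces $q$. The tracing terminates because the graph is acyclic. ∎

Call a linear map *regular* if it is invertible, its real eigenvalues are positive, and no quotient of two distinct eigenvalues is a root of unity. Given $A$, put $D=\dim V$ and $U=A^DV$. Let $M$ be twice the least common multiple of the orders of those quotients of non-zero eigenvalues that are roots of unity. Then the restriction $B$ of $A^M$ to $U$ is regular.

**Lemma 5.** *We have $p\sqsubseteq q$ under $A$ if and only if either $q\equiv A^ip$ for some $i<D$, or $q$ lies in $U$ and $A^{D+i}p\sqsubseteq q$ under $B$ for some $i<M$.*

*Proof.* Either alternative clearly implies $p\sqsubseteq q$. Suppose both fail. For $i<M$, choose a cone $J_i\subseteq U$, stable under $B$, that contains $A^{D+i}p$ and not $q$. The cone $J=\bigcap_i(A^{D+i})^{-1}J_i$ contains $p$ and is stable under $A^M$. Choose a semilinear cone $P\subseteq J$ containing $p$, with $q\notin A^iP$ for $i<D$. Then
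$$\bigcup_{i<D}A^iP\ \cup\ \bigcup_{i<M}A^{D+i}J$$
is stable under $A$, contains $p$, and does not contain $q$. ∎

In Sections 3.1 to 3.4, $A$ is regular.

### 3.1 Limits of sequences

Let $H$ be an invariant subspace. A *step modulo $H$* is one of the following:

- a *ray* $\mathbb R_{>0}a$, where $Aa\equiv\lambda a\pmod H$ and $\lambda$ is real;
- a *plane* $\{\mathrm{Re}(cz):c\in\mathbb C\}$, where $z$ is a complex vector, $Az\equiv\lambda z$ modulo the complexification of $H$, and $\lambda$ is not real.

Its *modulus* is $|\lambda|$. A *flag* $F=(F_1,\dots,F_n)$ is a sequence in which each $F_j$ is a step modulo the hull of its predecessors. These hulls are invariant subspaces. A step contained in the hull of its predecessors is *redundant*, and may be inserted or deleted freely. We write $[F,G]$ for concatenation.

A *group* is a run of consecutive steps of equal modulus, with at most one ray, all of which are steps modulo the hull of what precedes the run. Split $F$ into groups, and let $\Phi$ be a set of forms. A *$\Phi$-sample* of $F$ is a sequence with one vector from the Minkowski sum of each group, such that every $f\in\Phi$ is non-zero on the vector of the first group on which $f$ does not vanish identically.

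A *generic sample* uses singleton groups and the set of all forms. Generic samples exist because $k$ is countable. Up to $\equiv$, the maps $A^{\pm1}$ send generic samples to generic samples.

**Lemma 6.** *Let $I$ be a stable cone defined by a finite set $\Phi$ of forms. Then either all $\Phi$-samples of $F$, for all groupings, lie in $I$, or none does.*

*Proof.* Fix a grouping. Let $W_j$ be the span of the $j$th group modulo the hull of the earlier groups, and let $r_j$ be its modulus. The image $C_j$ of the Minkowski sum of the group is $W_j$ or an open half-space of it. In the latter case its boundary is the span of the planes in the group.

On $W=\prod W_j$, consider $O=\prod_j r_j^{-1}A$. This map is diagonalisable over $\mathbb C$ with eigenvalues of modulus one, so it is orthogonal for a suitable inner product.

Each $f\in\Phi$ that does not vanish on $F$ defines a hyperplane of $W$, through the first group on which it does not vanish. Off these hyperplanes, a point of $W$ determines the signs of $\Phi$ on any sequence representing it. Let $\Gamma$ be the closure of the union of the chambers whose sequences lie in $I$. Stability gives $O\Gamma\subseteq\Gamma$. Comparing volumes in the unit ball gives $O\Gamma=\Gamma$.

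Thus $O$ permutes the finitely many hyperplanes that contain a facet of the boundary of $\Gamma$. Each is the kernel of a real eigenform of a power of $A$ on some $W_j$. By regularity, a non-real eigenvalue has no real power. The hyperplane is therefore the boundary of the half-space $C_j$. So the open convex set $\prod C_j$ meets no facet of the boundary of $\Gamma$, and all samples for this grouping behave alike.

Finally, start from a sample with singleton groups. Replace the vectors $u_1,u_2,\dots$ of each larger group by $u_1+\varepsilon u_2+\cdots$. For small $\varepsilon$, this is a sample for the coarser grouping with the same signs on $\Phi$. ∎

We may therefore say that a flag lies in a stable cone, and extend $\sqsubseteq$ to flags.

For a vector $v$, write $v=\sum v_\lambda$ along the generalised eigenspaces over $\mathbb C$. Let $N=\lambda^{-1}A-1$ on the space belonging to $\lambda$. Each non-zero vector $N^jv_\lambda$ with $\mathrm{Im}\,\lambda\ge0$ generates a ray or a plane. List these by decreasing $|\lambda|$, then by decreasing $j$, breaking ties in a fixed way. The result is a flag $\omega(v)$. For a sequence, put $\omega(p)=[\omega(p_1),\dots,\omega(p_n)]$. Define $\alpha(p)$ in the same way from $A^{-1}$.

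**Lemma 7.** *Let $I$ be a stable cone. Then $\omega(p)\in I$ if and only if $A^np\in I$ for some $n\ge0$. Also, $\alpha(p)\in I$ if and only if $A^{-n}p\in I$ for all $n\ge0$.*

*Proof.* Group the steps that come from the same entry $v$, the same modulus $r$ and the same $j$. We have
$$A^nv=\sum_{r,j}r^n\binom nj\,u_{v,r,j}(\zeta^n),\qquad u_{v,r,j}(\theta)=\sum_{|\lambda|=r}\theta_\lambda N^jv_\lambda ,$$
where $\zeta=(\lambda/|\lambda|)_\lambda$.

Let $\mathbb T$ be the identity component of the closure of $\{\zeta^n\}$. By regularity, the characters $\theta_\lambda$ with $|\lambda|=r$ are pairwise distinct on $\mathbb T$. So if a form $f$ does not vanish on a group, then $f(u_{v,r,j}(\theta))$ is a non-zero analytic function on $\mathbb T$.

Choose $\theta\in\mathbb T$ at which these functions are non-zero, for all the forms $\Phi$ that define $I$. The vectors $u_{v,r,j}(\theta)$ then form a $\Phi$-sample of $\omega(p)$. Let $n\to\infty$ with $\zeta^n\to\theta$. Eventually $A^np$ has the same signs on $\Phi$ as this sample. Since $A^np\in I$ implies $A^{n+1}p\in I$, the first claim follows.

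The second claim is the first one applied to $A^{-1}$ and the complement of $I$. ∎

**Lemma 8.** *We have $p\sqsubseteq q$ if and only if either $q\equiv A^np$ for some $n\ge0$, or $\omega(p)\sqsubseteq\alpha(q)$.*

*Proof.* Lemma 7 gives $p\sqsubseteq\omega(p)$ and $\alpha(q)\sqsubseteq q$, which proves one direction.

For the other, suppose both alternatives fail. Let $I$ be a stable cone that contains $\omega(p)$ and not $\alpha(q)$. By Lemma 7, the stable cone $I'=A^mI$ misses $q$ for some $m$, and contains $A^np$ for some $n$. Choose a semilinear cone $P$ containing $p$, with $A^nP\subseteq I'$ and $q\notin A^iP$ for $i<n$. Then $I'\cup\bigcup_{i<n}A^iP$ is stable, contains $p$, and misses $q$. ∎

### 3.2 Comparing flags

Let $F$ and $G$ be flags with the same hull, and let $H$ be an invariant subspace that does not contain this hull. Write $\mathrm{top}_HF$ for the first step of $F$ not contained in $H$. We say that $F\preceq G$ *at $H$* if:

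1. the modulus of $\mathrm{top}_HF$ is at most that of $\mathrm{top}_HG$; and
2. if both are rays of the same modulus, they have the same image in $V/H$.

Let $X_j$ and $Y_i$ be the hulls of the first $j$ steps of $F$ and the first $i$ steps of $G$, for $i,j\ge0$. We write $F\preceq G$ if the two flags have the same hull and $F\preceq G$ at every $X_j+Y_i$ other than that hull. This is a finite test.

**Lemma 9.** *If $F\preceq G$, then $F\sqsubseteq G$.*

*Proof.* We first justify an exchange rule. Let $S,S'$ be consecutive steps of a flag, both of which are steps modulo the hull $H$ of their predecessors. Suppose that $S'$ has the larger modulus, or that the moduli are equal and the steps are not both rays. We claim that the flag forces the one with $S$ and $S'$ exchanged.

If the moduli are equal, the two steps form a group. The flags then have common samples, and Lemma 6 applies.

Otherwise, take a stable cone $I$, defined by $\Phi$, that contains the first flag. Choose vectors that give a generic sample in either order, with $u\in S$ and $u'\in S'$. Replacing the two entries $u,u'$ by the single entry $u+\varepsilon u'$ keeps the sequence in $I$ for small $\varepsilon$.

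Now apply $A^n$, where $n\to\infty$ and $(\lambda/|\lambda|)^n\to1$ for every eigenvalue $\lambda$. After rescaling, each other entry tends to its original value modulo the earlier hull. The same holds for $A^nu$ and $A^nu'$ modulo $H$, but $A^nu'$ dominates. So the signs on $\Phi$ are eventually those of the sample with $u'$ before $u$. This proves the claim.

We now show that $[G_1,\dots,G_{i-1},F]$ forces $[G_1,\dots,G_i,F]$. Append $G_i$ at the end, where it is redundant, and move it forward past the steps of $F$ one at a time. When it passes $F_j$, both are steps modulo $H=X_{j-1}+Y_{i-1}$. If one of them lies in $H$, or if they are the same ray modulo $H$, the exchange changes nothing. Otherwise they are $\mathrm{top}_HF$ and $\mathrm{top}_HG$, and the exchange rule applies.

We end with $[G,F]$, in which all steps of $F$ are redundant. ∎

Return to Example B, and let $e_0$ be the basis vector for $h$. The sequence $p=(e_2+2e_4,\ e_1+e_3+e_0)$ lies in the initial set, and $q=(e_1+e_2,\ e_3+e_4,\ e_0)$ lies in the target. We find
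$$\omega(p)=(e_2,e_4,e_1,e_3,e_0),\qquad\alpha(q)=(e_2,e_1,e_4,e_3,e_0).$$
These flags differ by one permitted exchange. So $p\sqsubseteq q$, and there is no invariant.

For the converse of Lemma 9 we need a supply of stable cones. Call a closed cone $K$ a *trap* if $A$ maps $K\setminus\{0\}$ into the interior of $K$.

**Lemma 10.** *Let $K$ be a trap in $V/H$. There is an open stable cone $J$ with $A(K\setminus\{0\})\subseteq J\subseteq K\setminus\{0\}$. Consequently, if $F\sqsubseteq G$ and the image of $\mathrm{top}_HF$ lies in $K$, then the image of $\mathrm{top}_HG$ meets $K\setminus\{0\}$.*

*Proof.* The cone $A(K\setminus\{0\})$ has a compact base. Cover it by finitely many open simplicial cones, defined over $k$ and contained in $K$. Their union $J$ is as required.

The image of $\mathrm{top}_HF$ is $A$-invariant, so its non-zero vectors lie in the open set $J$. Hence $F$ lies in the preimage of $J$, and so does $G$. The first entry outside $H$ of a generic sample of $G$ therefore has its image in the closed set $K$. ∎

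We also use a fact due to Smyth [11]: *a positive eigenvalue $\lambda$ of a regular map has no other conjugate of modulus $\lambda$.* This needs proof only for $k=\mathbb Q$. Suppose $\lambda^2=\mu\bar\mu$ for a conjugate $\mu$. The conjugates of $\lambda$ span a finite-dimensional subspace of $\overline{\mathbb Q}^\times\otimes\mathbb R$, which has a Galois-invariant Euclidean norm. In that space $\lambda$ is the midpoint of $\mu$ and $\bar\mu$, and all three have the same norm. So they coincide there. Thus $\mu/\lambda$ is a root of unity, and $\mu=\lambda$.

**Lemma 11.** *Suppose $F\sqsubseteq G$. Then the flags have the same hull. Moreover, $F\preceq G$ at every $H$ that does not contain this hull, except possibly when the two top steps are rays with a common eigenvalue that has a non-trivial Jordan block in $V/H$.*

*Proof.* An invariant subspace and its complement are both stable cones. This gives equality of the hulls.

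Suppose condition 1 fails. Choose $\theta$ strictly between the two moduli and different from the modulus of every eigenvalue. Split $V/H=V_+\oplus V_-$ according to whether the eigenvalues have modulus above or below $\theta$. Choose norms in which $A$ scales $V_+$ by more than $\theta$ and $V_-$ by less than $\theta$. Then
$$\{v:\|v_-\|\le\|v_+\|\}\tag{1}$$
is a trap, and it contradicts Lemma 10.

Suppose condition 2 fails. Let $a,a'$ generate the two rays in $V/H$, and assume that their eigenvalue $\lambda$ has no non-trivial Jordan block there. The real eigenforms for $\lambda$ then separate the points of its eigenspace, and those defined over $k(\lambda)$ are dense among them. Choose such an eigenform $\varphi$ with $\varphi(a)>0>\varphi(a')$.

Write $\varphi=\sum_{i<m}\lambda^if_i$, where $m=[k(\lambda):k]$ and the $f_i$ are forms. The equation $\varphi\circ A=\lambda\varphi$ shows that the common kernel of the $f_i$ is invariant. Enlarge $H$ by this kernel, which does not change the top steps. Now $\dim V/H\le m$, so the characteristic polynomial on $V/H$ is the minimal polynomial of $\lambda$.

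By Smyth's observation, $V/H=V_+\oplus\mathbb Ra\oplus V_-$, with moduli above $\lambda$ on $V_+$ and below $\lambda$ on $V_-$. With norms chosen as before, the cone
$$\{\|v_-\|\le\varphi(v)\}\ \cup\ \{\|v_-\|+|\varphi(v)|\le\|v_+\|\}$$
is a trap. It contains $a$ and not $a'$, contradicting Lemma 10. ∎

When no real eigenvalue has a non-trivial Jordan block, $\sqsubseteq$ and $\preceq$ therefore agree on flags. The next two subsections deal with the Jordan blocks that arise in Theorems 2 and 3.

### 3.3 The initial set is a single point

**Proposition 12.** *Let $p$ be a vector with entries in $k$. For every flag $G$, we have $\omega(p)\sqsubseteq G$ if and only if $\omega(p)\preceq G$.*

*Proof.* We may assume that the orbit of $p$ spans $V$, since that span is the hull of $\omega(p)$. By Lemmas 9 and 11, it suffices to treat the case where $\omega(p)\sqsubseteq G$ and the top steps modulo $H$ are rays with a common eigenvalue $\lambda$. Let $a$ and $a'$ be their generators in $V/H$.

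Enlarge $H$ so that $V/H$ is the primary component of $\lambda$ over $k$. This quotient is generated by $p$, so its eigenspace for $\lambda$ is a line. We must exclude that $a'$ is a negative multiple of $a$.

Every component $p_\mu$ belonging to a conjugate $\mu$ of $\lambda$ is non-zero in $V/H$. Since $\omega(p)$ lists steps by decreasing modulus, $\lambda$ has the largest modulus among its conjugates. By Smyth's observation it is strictly the largest.

Put $L=k(\lambda)$. By the multiplicative Jordan decomposition, the $k$-points of $V/H$ can be identified with $L[N]/(N^m)$ so that $p=1$ and $A$ is multiplication by $\lambda(1+N)$. Thus $V/H=(L\otimes_k\mathbb R)^m$, and
$$A(v_0,v_1,\dots,v_{m-1})=\big(\lambda v_0,\ \lambda(v_1+v_0),\ \dots,\ \lambda(v_{m-1}+v_{m-2})\big).$$

Let $\varphi:L\otimes_k\mathbb R\to\mathbb R$ be induced by the inclusion $L\subseteq\mathbb R$. Let $v_-$ be the component of $v$ along the other conjugates. For a suitable norm, $K=\{\|v_-\|\le\varphi(v)\}$ is a trap for multiplication by $\lambda$. It is convex and contains no line. Take $J$ as in Lemma 10.

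The sum of two elements of $J$ lies in $K\setminus\{0\}$, so its product with $\lambda$ lies in $J$. Hence $J^m$ is a stable cone. The coordinates of $A^np$ are $\binom ni\lambda^n$, and they lie in $J$ for large $n$. Therefore both $\omega(p)$ and $G$ lie in the preimage of $J^m$. It follows that $a$ and $a'$ both belong to $K^m$, which contains no line. ∎

The cone $J^m$ plays the same role as the invariant cones behind Soittola's theorem on positive rational series [12].

### 3.4 The loop is tame

Apply the reduction of Lemma 5 to a tame affine map. On the hyperplane $h=0$, no real eigenvalue of the resulting regular map has a non-trivial Jordan block. So $V=E\oplus V'$ over $k$, where $E$ is the generalised eigenspace of $1$, and no real eigenvalue has a non-trivial Jordan block on $V'$. On $E$ we have
$$Av=v+h(v)\,b$$
for a vector $b\in E$ over $k$ with $h(b)=0$. If $b=0$, Lemma 11 already applies without exception.

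Every invariant subspace splits along $E\oplus V'$, and either contains $b$ or lies in $\ker h$. We may replace each step of a flag by its component in $E$ or in $V'$, according to its eigenvalue. Steps in $E$ are rays. Forms on $E$, including $h$, are extended by zero on $V'$.

All flags in this subsection satisfy $h>0$. The first step on which $h\ne0$ is called the *$h$-step*. It is an eigenvector modulo the hull of the earlier steps, so that hull contains $b$.

We need one more kind of move. A *drift* leads from a flag $[Z,s,Z']$ to a flag $[Z,s',Z']$. Here $s$ and $s'$ are sequences in $E$, read as sequences of rays, such that $h>0$ on $s$ and
$$s'_i=s_i+t_ib ,$$
where the first non-zero $t_i$, if there is one, is positive.

**Lemma 13.** *If a drift leads from $F$ to $G$, then $F\sqsubseteq G$.*

*Proof.* If $b$ lies in the hull of $Z$, the flags have the same signs. Otherwise $h$ vanishes on $Z$.

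Take a generic sample of $F$ in a stable cone $I$ defined by $\Phi$. For small $\varepsilon$, replacing $s$ by the single vector $s(\varepsilon)$ keeps it in $I$. We have $s'(\varepsilon)=s(\varepsilon)+tb$ with $t\ge0$. Hence, for some $n\ge0$,
$$A^ns(\varepsilon)=s'(\varepsilon)+\eta\,h(s(\varepsilon))\,b,\qquad0\le\eta<1 .$$

Let $f\in\Phi$ vanish on $Z$ and satisfy $f(b)\ne0$. Then $f$ is non-zero on an entry of $s'$ before the $h$-step, so $|f(s'(\varepsilon))|/h(s(\varepsilon))\to\infty$ as $\varepsilon\to0$. For small $\varepsilon$, the error term therefore changes no relevant sign. Applying $A^n$ to the whole sequence gives a sequence in $I$ with the signs on $\Phi$ of a generic sample of $G$. ∎

The next lemma says that a counter cannot outrun a large growing variable. Applied to $A^{-1}$, it gives the phenomenon of Example C.

**Lemma 14.** *Let $F\sqsubseteq G$, and let $g$ be a form on $E$ that is negative on $F$ and positive on $G$. Let $H\supseteq E$ be invariant. Suppose $\mathrm{top}_HF$ has modulus greater than $1$ and precedes the $h$-step of $F$. Then $\mathrm{top}_HG$ precedes the first step of $G$ on which $g\neq0$.*

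*Proof.* Let $\pi:V\to V/H$ be the quotient map. Take the trap (1), with $\theta$ between $1$ and the modulus of $\mathrm{top}_HF$, and take $J$ as in Lemma 10. Let $|\cdot|$ be the maximum norm in a basis of $V/H$ over $k$. Choose $m$ such that $|A^mv|\ge2|v|$ on $J$. The semilinear cone
$$C=\{v:\ h(v)>0,\ \ \pi v\in J,\ \ m|g(b)|\,h(v)\le|\pi v|,\ \ g(v)<|\pi v|\}$$
is stable under $A^m$. Indeed, $g$ increases by at most $|\pi v|$, while $|\pi v|$ at least doubles.

Generic samples of $F$ lie in $C$. So a generic sample of $G$ lies in the stable cone $\bigcup_{i<m}A^iC$. Applying a power of $A^{-1}$, we find a generic sample of $G$ in $C$. On this sample $0<g<|\pi|$, and the claim follows. ∎

**Proposition 15.** *We have $F\sqsubseteq G$ if and only if a finite sequence of $\preceq$-moves and drifts leads from $F$ to $G$.*

*Proof.* One direction is given by Lemmas 9 and 13. For the other, we use induction on $\dim V$. Assume $F\sqsubseteq G$, and delete all redundant steps. Let $X_j$ and $Y_i$ be the partial hulls, as before.

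*Case 1: $F\preceq G$ at every $X_j$ that does not contain $G_1$.*

Then $F\preceq[G_1,F]$. The image of $F$ in $V/Y_1$ forces the image of $G$, since stable cones pull back to stable cones. These images are joined by moves. This follows from Lemma 11 if $b\in Y_1$, and from the induction hypothesis otherwise.

Lift each flag in that sequence of moves, and put $G_1$ in front of it. This preserves $\preceq$. It also preserves drifts, if we lift $s$ to $E$ and keep the numbers $t_i$. We obtain moves from $[G_1,F]$ to $[G_1,G]$, and hence from $F$ to $G$.

*Case 2: otherwise.*

Let $j$ be least such that $G_1\not\subseteq X_{j-1}$ and the comparison fails at $X_{j-1}$. By Lemma 11, $F_j$ and $G_1$ are distinct rays in $E$.

Put $Z=(F_1,\dots,F_{j-1})$. No step of $Z$ lies in $E$, since condition 2 would then give $G_1\subseteq X_{j-1}$. Choose a form $g$ on $E$ that is negative on $F_j$ and positive on $G_1$. It is then negative on $F$ and positive on $G$. Lemma 14 has two consequences.

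**(a)** *Every step of $F$ before its $h$-step has modulus at most $1$.* For a step of larger modulus, take $H$ to be $E$ plus the hull of the earlier steps. Lemma 14 would then give a step of $G$ before $G_1$.

**(b)** *If $H\supseteq E$, and $\mathrm{top}_HG$ has modulus less than $1$ and precedes the $h$-step of $G$, then $\mathrm{top}_HF$ is a step of $Z$.* Indeed, $G\sqsubseteq F$ under $A^{-1}$, by taking complements. Apply Lemma 14 to $A^{-1}$ and $-g$.

Let $u$ be the sequence of those steps of $F$ that lie in $E$, up to and including the $h$-step. Define $w$ in the same way from $G$.

Forms on $E$ that vanish at $b$ are preserved by $A$, so they have the same signs on $F$ and $G$. Thus $u\equiv w$ modulo $b$. As both hulls contain $b$, the sequences $u$ and $w$ have the same hull $E^+$. Put
$$F'=[Z,u,F],\qquad F''=[Z,w,F].$$
We show that $F\preceq F'$, that a drift leads from $F'$ to $F''$, and that $F''\preceq G$.

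*First, $F\preceq F'$.* If $H$ does not contain $Z$, or if it contains $E^+$, the two top steps agree. Otherwise $\mathrm{top}_HF'$ is the first entry of $u$ outside $H$. Then $\mathrm{top}_HF$ is either that entry or an earlier step in $V'$. By (a), such a step has modulus at most $1$. If its modulus is $1$, it is a plane. So the comparison holds.

*Second, the drift.* Fix finitely many forms on $E$, normalised so that $f(b)\in\{0,1\}$. Those with $f(b)=0$ have the same sign on $u$ and $w$. Those with $f(b)=1$ vanish on neither. If one of them is positive on $u$, it is positive on $w$, because $\{h>0,\ f>0\}$ is stable.

Suppose $f(b)=f'(b)=1$, with $f$ negative and $f'$ positive on $u$. Then $f'-f$ and $f'$ are both positive on $w$. So, for small $\varepsilon$, there is $t\ge0$ above all such values $f(w(\varepsilon))$ and below all such values $f'(w(\varepsilon))$. On the chosen forms, $w(\varepsilon)-tb$ has the signs of $u$, and $w(\varepsilon)$ has the signs of $w$.

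By Lemma 1, the cone $\{(v,v+tb):v\in E,\ t\ge0\}$ contains a sequence whose projections satisfy $s\equiv u$ and $s'\equiv w$. Substituting $s$ and $s'$ for $u$ and $w$ changes no top step modulo $H$, and exhibits the drift.

*Third, $F''\preceq G$.* If $H$ does not contain $Z$, then $\mathrm{top}_HF''=\mathrm{top}_HF$ is a step in $V'$, and Lemma 11 applies. If $H$ contains both $Z$ and $E^+$, these top steps again agree. Lemma 11 then applies because $b\in H$.

In the remaining case, $H$ contains $Z$, and $\mathrm{top}_HF''$ is the first entry of $w$ outside $H$. Then $\mathrm{top}_HG$ is either that entry or an earlier step in $V'$. Suppose it is an earlier step of modulus less than $1$. It is then also $\mathrm{top}_{H+E}G$. By (b), $\mathrm{top}_{H+E}F$ is a step of $Z$, which is impossible since $Z\subseteq H$. So the step has modulus at least $1$, and it is a plane if equality holds. The comparison follows. ∎

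### 3.5 Proof of Theorems 2 and 3

It remains to make witnesses effective. The setting of Theorem 2 is a program with one location, for which we may take $p_0=(x,1)$.

By Lemmas 5 and 8, together with Proposition 12 or 15, every relation $p\sqsubseteq q$ in a witness has a finite justification. It is of one of two kinds:

- an integer $n\ge0$ with $q\equiv A^np$; or
- provided $q$ lies in $U$, an index $i<M$ and a finite sequence of moves, for the regular map $B$, from $\omega(A^{D+i}p)$ to $\alpha(q)$.

Conversely, every such justification is sound. A *certificate* is a witness together with these justifications. It involves finitely many real numbers, which generate a field $\mathbb F$ over $\mathbb A$.

Checking a certificate needs only two kinds of tests: the sign of an element of $\mathbb F$, and the $k$-linear relations among finitely many elements of $\mathbb F$. Indeed:

- Adherence to a semialgebraic cone is a first-order condition. By quantifier elimination, it reduces to finitely many sign conditions.
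- The vectors that generate $\omega(p)$ and $\alpha(q)$ are computable $\mathbb A$-linear functions of the entries of $p$ and $q$.
- To compute the hull of a vector $v$, write $v=\sum c_iv_i$, with the $c_i$ linearly independent over $k$ and the $v_i$ defined over $k$. The hull is the span of the $v_i$.
- Once the hulls are known, being a flag, the relations $\equiv$ and $\preceq$, and being a drift are all checked by linear algebra and sign tests.

Let $\tau_1,\tau_2,\dots$ be the numbers $e^{\sqrt2},e^{\sqrt3},e^{\sqrt5},\dots$, with one for each prime. They are computable, and they are algebraically independent by the Lindemann–Weierstrass Theorem. Let $\mathbb K$ be the field of real numbers algebraic over $\mathbb Q(\tau_1,\tau_2,\dots)$.

Both kinds of tests are effective in $\mathbb K$. The sign of a non-zero polynomial in the $\tau_i$ is found by numerical approximation, and this makes the real closure computable. Linear relations over $k$ are found by working in a simple extension of some $k(\tau_1,\dots,\tau_s)$ and comparing coefficients.

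**Lemma 16.** *If there is a certificate, there is one with entries in $\mathbb K$.*

*Proof.* Write $\mathbb F=\mathbb A(t_1,\dots,t_s,\beta)$, where $t$ is a transcendence basis. The element $\beta$ is a simple root of its minimal polynomial over $\mathbb A(t)$. It therefore extends to a continuous real root $\beta(t')$ for $t'$ near $t$.

Choose $t'_i\in\tau_i+\mathbb Q$ close to $t_i$. The substitution $(t,\beta)\mapsto(t',\beta(t'))$ is a field embedding $\mathbb F\to\mathbb K$ over $\mathbb A$. It preserves $k$-linear dependence and independence. If $t'$ is close enough to $t$, it also preserves the finitely many signs used in checking the certificate. ∎

The algorithm runs two searches in parallel. The first enumerates semilinear families and tests each for being an invariant, using the decidability of the theory of the reals. The second enumerates and checks certificates over $\mathbb K$. By Lemmas 4 and 16, exactly one search succeeds. This proves both theorems. ∎

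### 3.6 Closed invariants

**Corollary 17.** *In the setting of Theorem 2, it is decidable whether there is a topologically closed semilinear invariant.*

*Proof.* Put $p=(x,1)$. The closure of a stable cone is a stable cone. So there is no closed invariant exactly when $\overline I$ meets $T$ for every stable cone $I$ containing $p$. We claim that this holds if and only if there are sequences $q,r$ such that $q$ adheres to $T$ and $p\sqsubseteq(q,r)$.

If $(q,r)$ lies in $I$, then $q$ lies in $\overline I$. This gives one direction.

For the other, Lemma 1 gives a sequence $q$ that adheres to $T$ and lies in every $\overline I$. For each $I$, the sequence $q$ lies in the closure of one of the sign cells that make up $I$. Appending a vector of that cell to $q$ gives a sequence in $I$. So the cones $I$, together with the cones $\{f>0\}$ that contain $q$, have the finite intersection property. Lemma 1 gives a sequence $r$ in all of them. Then $p\sqsubseteq r$ and $r\equiv(q,r)$, which proves the claim.

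We now search in parallel for a closed invariant and for such a pair $q,r$ with its justification, as in Section 3.5. ∎

## 4 Conclusions

For a single orbit, the existence of a semilinear invariant is decidable for every matrix and every semialgebraic target. The procedure uses no Diophantine approximation. Apart from finite segments of the orbit, a semilinear invariant can only exploit invariant subspaces, the order of the moduli of the eigenvalues, and signs along real eigendirections.

Lemma 4 holds for every flat program, so extending Theorem 3 to all affine loops depends only on describing the forcing relation of one matrix. The missing case is that of non-trivial Jordan blocks for eigenvalues with a real power, as in $(i,j)\mapsto(i+1,j+i)$ started from an infinite set. There the direction in which one variable drifts may change as another moves. We do not know whether finitely many moves always suffice. The complexity of both decision problems is also open.
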